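\documentclass{amsart}
\usepackage{enumerate,amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newtheorem*{theorem:main}{Theorem \ref{theorem:decomposition}}
\newtheorem*{theorem:cells}{Corollary \ref{corollary:admissible}}
\newtheorem*{prop:units}{Proposition \ref{prop:units}}
\newtheorem*{prop:extension}{Proposition \ref{prop:extension}}
\newtheorem*{conjecture*}{Conjecture}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\End}{\operatorname{End}}

\begin{document}
\title{Knuth Relations for the $W$-graph Algebra of the Symmetric Group}
\author{Claude}
\date{Autonomous unpublished manuscript}
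\maketitle

\begin{abstract}
A.~Gyoja attached to a finite Coxeter group $W$ an algebra whose modules are its $W$-graphs and conjectured that its semisimple quotient has dimension $|W|$. J.~Hahn strengthened this to a decomposition conjecture, which he verified in type $A$ up to rank four. We prove both conjectures for all symmetric groups, over the integers, by treating the Knuth relations as elements of this algebra. In particular, an irreducible representation of the Hecke algebra of $S_n$ has only one $W$-graph, up to a constant change of basis.
\end{abstract}

\section{Introduction}

In \cite{kl}, D.~Kazhdan and G.~Lusztig introduced $W$-graphs, weighted graphs which encode representations of the Hecke algebra of a Coxeter group $W$. For the symmetric group, their left cells supply a $W$-graph for each irreducible representation. A.~Gyoja later showed that every irreducible representation of the Hecke algebra of a Weyl group has a $W$-graph \cite{gyoja}. His proof uses an algebra $\Omega$ whose modules are, in essence, all of the $W$-graphs. Whether these graphs are unique is a question about the simple modules of $\Omega$.

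\begin{conjecture*}[\cite{gyoja}, see also \cite{hahn}]
For a finite Coxeter group $W$, the quotient of $\mathbb{C}\Omega$ by its Jacobson radical has dimension $|W|$.
\end{conjecture*}

The algebra $\Omega$ is given by generators and relations, and it is not evident that it is even finite-dimensional. It contains orthogonal idempotents $E_I$, one for each set $I$ of simple reflections, which record the $\tau$-invariants of vertices. J.~Hahn proposed a precise description of $\Omega$ which implies Gyoja's conjecture. It is stated over a good ring $k\subset\mathbb{C}$ for $W$, and in type $A$ one may take $k=\Z$.

\begin{conjecture*}[\cite{hahn}]
There are orthogonal idempotents $F_\lambda\in k\Omega$, indexed by the irreducible characters of $W$, which sum to $1$ and commute with every $E_I$, such that
\begin{enumerate}
\item for some partial order, $F_\mu\, k\Omega\, F_\lambda\neq 0$ only if $\mu\geq\lambda$, and
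\item $F_\lambda\, k\Omega\, F_\lambda$ is a quotient of the algebra of $d_\lambda\times d_\lambda$ matrices over $k$, where $d_\lambda$ is the degree of $\lambda$.
\end{enumerate}
\end{conjecture*}

Hahn proved this in types $I_2(m)$, $B_3$, and $A_n$ with $n\leq 4$. To our knowledge, both conjectures have remained open for the larger symmetric groups. The purpose of this paper is to settle them in type $A$. We make no claim about the other types.

\begin{theorem:main}
Let $W=S_n$. There are orthogonal idempotents $F_\lambda\in\Omega$, indexed by the partitions of $n$, which sum to $1$ and commute with every $E_I$, such that
\begin{enumerate}
\item $F_\mu\Omega F_\lambda\neq 0$ if and only if $\mu$ dominates $\lambda$, and
\item $F_\lambda\Omega F_\lambda$ is isomorphic to the ring of $d_\lambda\times d_\lambda$ matrices over $\Z$.
\end{enumerate}
\end{theorem:main}

It follows that after a constant change of basis, every $S_n$-graph over a field is block triangular with Kazhdan--Lusztig cells on the diagonal. This also proves the type $A$ case of the conjecture of M.~Geck and N.~Jacon that irreducible $W$-graph representations are balanced \cite[\S 1.4]{geck:jacon}.

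The closest earlier results for all $n$ concern the admissible $W$-graphs of J.~Stembridge \cite{stembridge}. These have non-negative integer weights, are edge-symmetric, and are bipartite. Stembridge asked whether every admissible cell in type $A$ is a Kazhdan--Lusztig cell. M.~Chmutov identified the subgraphs spanned by the simple edges \cite{chmutov}, and V.~M.~Nguyen answered the question affirmatively \cite{nguyen}. Our proof is independent of theirs. It dispenses with the bipartite condition and needs only one of the other two.

\begin{theorem:cells}
Let $X$ be a strongly connected $S_n$-graph with integer weights. If the weights are non-negative, then $X$ is a Kazhdan--Lusztig left cell. If $X$ is edge-symmetric, then it is a Kazhdan--Lusztig left cell up to changing the signs of its vertices.
\end{theorem:cells}

The method shares its use of Knuth relations with T.~Pietraho's work on the hyperoctahedral groups \cite{pietraho}, which builds on that of D.~Knuth \cite{knuth}, D.~Vogan \cite{vogan}, and D.~Garfinkle \cite{garfinkle}. There, operators defined by a $\tau$-invariant are shown to preserve an equivalence relation, and then to generate it by steering a tableau into an extremal configuration. We need only the type $A$ operators, but we let them act on every $\Omega$-module. What they preserve is the kernel of the leading coefficient of a homomorphism of Hecke algebra modules. Since they move every vertex of a cell to one with an extremal $\tau$-invariant, they force certain homomorphisms to be constant in the Hecke parameter. Leading coefficients are a familiar tool in this subject, from Lusztig's asymptotic algebra \cite{lusztig} to the leading matrix coefficients of \cite{geck:jacon}.

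Section 2 collects definitions and the standard facts we use. Section 3 introduces the Knuth operators and states the results, and Section 4 proves their stability property. In Sections 5 and 6 we derive the results from two propositions, which are proved in Section 7.

\section{Definitions and Preliminaries}

Throughout, $W=S_n$ and $S=\{s_1,\ldots,s_{n-1}\}$ is its set of simple reflections. We call $s,t\in S$ adjacent if $st$ has order three. The Hecke algebra $H$ is the $\Z[v,v^{-1}]$-algebra generated by elements $T_s$ which satisfy the braid relations and $(T_s-v)(T_s+v^{-1})=0$. We set
$$\delta=v+v^{-1}\qquad\text{and}\qquad c_s=T_s-v.$$
Then $c_s^2=-\delta c_s$, and the braid relation for adjacent $s$ and $t$ becomes
\begin{equation}\label{eq:braid}
c_sc_tc_s-c_s=c_tc_sc_t-c_t.
\end{equation}

\subsection{$W$-graphs and Gyoja's Algebra}

We use the presentation of $\Omega$ given in \cite{hahn}.

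\begin{definition}
The $W$-graph algebra $\Omega$ is the ring generated by elements $e_s$ and $x_s$, for $s\in S$, subject to
$$e_s^2=e_s,\qquad e_se_t=e_te_s,\qquad e_sx_s=x_s,\qquad x_se_s=0,$$
and to the relations obtained by equating coefficients of powers of $v$ in the braid relations for the elements $v+x_s-\delta e_s$. For $I\subset S$, let
$$E_I=\prod_{s\in I}e_s\prod_{s\notin I}(1-e_s).$$
For a commutative ring $k$, write $k\Omega=k\otimes\Omega$.
\end{definition}

If $M$ is an $\Omega$-module, then $M[v^{\pm1}]=M\otimes\Z[v,v^{-1}]$ is an $H$-module on which
$$c_s=x_s-\delta e_s.$$
The powers of $\delta$ have distinct degrees and leading coefficient one. Hence coefficients of powers of $\delta$ can be compared in $M[v^{\pm1}]$, even if $M$ has torsion.

\begin{definition}
A $W$-graph over $k$ consists of a finite set $X$ of vertices, a subset $\tau(y)\subset S$ for each $y\in X$, and weights $m^s_{zy}\in k$ for $s\in\tau(z)\setminus\tau(y)$, such that the following formulas make $kX$ a $k\Omega$-module. If $s\in\tau(y)$, then $e_sy=y$ and $x_sy=0$. Otherwise,
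$$e_sy=0\qquad\text{and}\qquad x_sy=\sum_{z\,:\,s\in\tau(z)}m^s_{zy}\,z.$$
\end{definition}

This is the same as requiring that the operators $v+x_s-\delta e_s$ define an $H$-module. The graphs of \cite{kl} and \cite{stembridge} are the ones whose weights do not depend on $s$. We draw an edge from $y$ to $z$ if some $m^s_{zy}$ is nonzero, and call the strongly connected components the cells of $X$. Each cell is a $W$-graph whose module is a subquotient of $kX$. We say that $X$ is edge-symmetric if $m^s_{zy}=m^t_{yz}$ whenever both weights are defined.

\subsection{The Kazhdan--Lusztig Graph}

Write $L(w)$ and $R(w)$ for the left and right descent sets of $w\in W$. By \cite[\S 2.3]{kl}, the Kazhdan--Lusztig basis $\{C_w\}$ of $H$ satisfies $c_sC_w=-\delta C_w$ when $s\in L(w)$, and
\begin{equation}\label{eq:kl}
c_sC_w=C_{sw}+\sum_{z<w,\ s\in L(z)}\mu(z,w)C_z
\end{equation}
when $s\notin L(w)$, where the $\mu(z,w)$ are integers. Thus the $C_w$ are the vertices of a $W$-graph with $\tau(C_w)=L(w)$, whose cells are the left cells of $W$. We recall two of its properties from \cite[(2.3.e) and 2.4]{kl}.
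\begin{enumerate}
\item[(K1)] If $z<w$ and $t\in L(w)\setminus L(z)$, then $\mu(z,w)$ is $1$ for $z=tw$ and $0$ otherwise.
\item[(K2)] If there is an edge from $C_w$ to $C_z$, then $R(z)\supset R(w)$.
\end{enumerate}

For a partition $\lambda$ of $n$, let $I_\lambda\subset S$ be the set generating the Young subgroup $S_{\lambda_1}\times S_{\lambda_2}\times\cdots$, and let $w_\lambda$ be the longest element of this subgroup. Define
$$\varepsilon_\lambda=\prod_{s\in I_\lambda}e_s\qquad\text{and}\qquad Y_\lambda=\bigoplus_{R(w)\supset I_\lambda}\Z\, C_w .$$
By (K2), $Y_\lambda$ is an $\Omega$-module.

The elements indexing the basis of $Y_\lambda$ are the products $w=dw_\lambda$ with $d$ a minimal length coset representative. If $d\neq1$, choose $s\in L(d)$. Then $sw=(sd)w_\lambda$ is again such a product, and \eqref{eq:kl} gives
\begin{equation}\label{eq:recursion}
C_w=c_sC_{sw}-\sum_z\mu(z,sw)C_z=x_sC_{sw}-\sum_z\mu(z,sw)C_z,
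\end{equation}
where $C_{sw}$ and all the $C_z$ which occur lie in $Y_\lambda$ and are indexed by elements shorter than $w$.

Consequently $C_{w_\lambda}$ generates the $\Omega$-module $Y_\lambda$, and the elements $T_dC_{w_\lambda}$ form a basis of $Y_\lambda[v^{\pm1}]$. The latter is therefore the $H$-module induced from the character $T_s\mapsto-v^{-1}$, $s\in I_\lambda$, with generator $C_{w_\lambda}$.

\subsection{Tableaux and Cells}

Let $(P(w),Q(w))$ be the Robinson--Schensted tableaux of $w$. The descent set of a standard tableau consists of the $s_i$ for which $i+1$ lies in a lower row than $i$. The descent sets of $P(w)$ and $Q(w)$ are $L(w)$ and $R(w)$. We define the \emph{type} of a tableau to be the partition formed by its \emph{column} lengths, and the type of $w$ to be that of $P(w)$. For example, $w_\lambda$ has type $\lambda$.

\begin{theorem}[{\cite[Theorem 1.4 and \S5]{kl}}, see also \cite{ariki}]\label{theorem:kl}
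Two elements of $S_n$ lie in the same left cell iff they have the same tableau $Q$. For two left cells of the same type, the bijection which preserves the tableau $P$ is an isomorphism of $W$-graphs. The cells of distinct types afford the distinct irreducible representations of $H$ over $\mathbb{Q}(v)$.
\end{theorem}

Let $V_\lambda$ be the $\Omega$-module of a left cell of type $\lambda$. It has a $\Z$-basis $\{b_T\}$ indexed by the $d_\lambda$ standard tableaux of type $\lambda$. We write $b_\lambda$ for the basis vector indexed by $P(w_\lambda)$, and $\unrhd$ for the dominance order.

\begin{lemma}\label{lemma:kostka}
Let $\lambda$ and $\mu$ be partitions of $n$.
\begin{enumerate}
\item We have $\varepsilon_\lambda V_\mu\neq0$ iff $\mu\unrhd\lambda$, and $\varepsilon_\lambda V_\lambda=\Z b_\lambda$.
\item The basis of $Y_\lambda$ is a union of left cells, and their types are exactly the $\mu\unrhd\lambda$. The only one of type $\lambda$ is the cell of $w_\lambda$. The remaining cells span a submodule with quotient $V_\lambda$.
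\end{enumerate}
\end{lemma}

\begin{proof}
Take a standard tableau of type $\mu$ whose descent set contains $I_\lambda$. Transpose it, and replace the first $\lambda_1$ entries by $1$, the next $\lambda_2$ by $2$, and so on. This is a bijection onto the semistandard tableaux of shape $\mu$ and content $\lambda$. These exist iff $\mu\unrhd\lambda$, and there is exactly one when $\mu=\lambda$.

Applied to the tableau $P$, this proves (1). Applied to $Q$, it proves the first two assertions of (2). By \eqref{eq:recursion}, every vertex of $Y_\lambda$ is reached by a directed path from $C_{w_\lambda}$. Hence no edge enters the cell of $w_\lambda$ from another cell in $Y_\lambda$, which proves the last assertion.
\end{proof}

\section{Knuth Relations}

\subsection{The Knuth Operators}

For adjacent $s$ and $t$, let $D_{st}$ be the set of $w\in W$ with $t\in L(w)$ and $s\notin L(w)$. If $w\in D_{st}$, then exactly one of $sw$ and $tw$ lies in $D_{ts}$, as one sees by inspecting the coset $\langle s,t\rangle w$. Calling this element $K_{st}(w)$, we obtain a bijection $K_{st}:D_{st}\rightarrow D_{ts}$ with inverse $K_{ts}$. These are the operators $T_{\alpha\beta}$ of \cite{vogan} and \cite[\S3.1]{pietraho}, acting on the left. On $w^{-1}$ they are the Knuth relations.

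\begin{theorem}[\cite{knuth}]\label{theorem:knuth}
We have $Q(w)=Q(w')$ iff some sequence of operators $K_{st}$ carries $w$ to $w'$.
\end{theorem}

To make these operators act on an arbitrary $W$-graph, we realize them inside $\Omega$.

\begin{definition}
For adjacent $s$ and $t$, the Knuth operator $\kappa_{st}\in\Omega$ is
$$\kappa_{st}=(1-e_t)\,x_s\,e_t.$$
Let $\Lambda$ be the subring of $\Omega$ generated by the $e_s$ and the $\kappa_{st}$.
\end{definition}

Note that $\kappa_{st}=e_s(1-e_t)\,x_s\,e_t(1-e_s)$. Versions of the first identity below appear in \cite{stembridge} and \cite{hahn}.

\begin{lemma}\label{lemma:knuth}
Let $s$ and $t$ be adjacent.
\begin{enumerate}
\item In $\Omega$, we have $\kappa_{ts}\kappa_{st}=e_t(1-e_s)$.
\item If $w\in D_{st}$, then $\kappa_{st}C_w=C_{K_{st}(w)}$. Otherwise, $\kappa_{st}C_w=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f=e_t(1-e_s)$. In $\Omega[v^{\pm1}]$ we have $(1-e_s)c_s=0$, $c_tf=-\delta f$, and $c_sf=x_sf$. Multiplying \eqref{eq:braid} by $1-e_s$ on the left and by $f$ on the right yields
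$$\delta\big((1-e_s)c_tx_sf-f\big)=0.$$
Since $(1-e_s)e_tx_s=0$, this says that $(1-e_s)x_tx_sf=f$. The left side equals $\kappa_{ts}\kappa_{st}$, which proves (1).

For (2), it suffices to consider $w\in D_{st}$. The vector $\kappa_{st}C_w$ is the sum of those terms of \eqref{eq:kl} whose index lies in $D_{ts}$. By (K1), these can only be $C_{sw}$ and $C_{tw}$, each with coefficient one, and exactly one of them qualifies.
\end{proof}

Thus each left cell of type $\mu$ spans a $\Lambda$-submodule of the Kazhdan--Lusztig graph. This submodule is isomorphic to $V_\mu$, and by Theorem \ref{theorem:knuth} it is generated over $\Lambda$ by any one of its vertices.

\subsection{The Results}

We can now state the two main theorems.

\begin{theorem}\label{theorem:decomposition}
Let $W=S_n$. There are orthogonal idempotents $F_\lambda\in\Omega$, indexed by the partitions of $n$, which sum to $1$ and commute with every $E_I$, such that
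\begin{enumerate}
\item $F_\mu\Omega F_\lambda\neq0$ if and only if $\mu\unrhd\lambda$, and
\item the action on $V_\lambda$ gives an isomorphism $F_\lambda\Omega F_\lambda\cong\End_\Z(V_\lambda)$.
\end{enumerate}
\end{theorem}

\begin{definition}
A $W$-graph is \emph{monomial} if every $\kappa_{st}$ sends every vertex to a scalar multiple, possibly zero, of a vertex.
\end{definition}

\begin{theorem}\label{theorem:monomial}
Every cell of a monomial $S_n$-graph over a field is isomorphic to a Kazhdan--Lusztig left cell, after its vertices are multiplied by nonzero scalars.
\end{theorem}

\section{Stability under the Knuth Operators}

Let $M$ and $M'$ be $\Omega$-modules. A homomorphism of $H$-modules $M[v^{\pm1}]\rightarrow M'[v^{\pm1}]$ need not be constant in $v$, so it need not come from a homomorphism of $\Omega$-modules. The next lemma shows that its leading coefficient still respects the Knuth operators.

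\begin{lemma}\label{lemma:stable}
Let $N_0,\ldots,N_r:M\rightarrow M'$ be additive maps such that $\Phi=\sum_j\delta^jN_j$ defines a homomorphism of $H$-modules $M[v^{\pm1}]\rightarrow M'[v^{\pm1}]$. Then $N_r$ is a homomorphism of $\Lambda$-modules. If $r=0$, it is a homomorphism of $\Omega$-modules.
\end{lemma}

\begin{proof}
Set $N_{-1}=N_{r+1}=0$. Comparing the coefficients of $\delta^j$ in $\Phi c_s=c_s\Phi$ gives
\begin{equation}\label{eq:coefficients}
N_jx_s-x_sN_j=N_{j-1}e_s-e_sN_{j-1}\qquad(0\leq j\leq r+1).
\end{equation}
The case $j=r+1$ shows that $N_r$ commutes with every $e_s$. If $r=0$, the case $j=0$ shows that it also commutes with every $x_s$.

Now take \eqref{eq:coefficients} for $j=r$ and the reflection $t$, and multiply it by $1-e_t$ on the left and by $e_t$ on the right. Because $x_te_t=0=(1-e_t)x_t$, we obtain
\begin{equation}\label{eq:increasing}
(1-e_t)N_{r-1}e_t=0.
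\end{equation}
Next take \eqref{eq:coefficients} for $j=r$ and a reflection $s$ adjacent to $t$, and multiply by the same two factors. Since $N_r$ commutes with $e_t$,
$$N_r\kappa_{st}-\kappa_{st}N_r=(1-e_t)N_{r-1}e_t\,e_s-e_s\,(1-e_t)N_{r-1}e_t.$$
The right side vanishes by \eqref{eq:increasing}.
\end{proof}

\section{The Structure of $\Omega$}

Theorem \ref{theorem:decomposition} rests on two propositions, which we prove in Section \ref{section:technical}. Let
$$\pi:\Omega\longrightarrow B=\prod_\lambda\End_\Z(V_\lambda)$$
be the homomorphism given by the action on the left cells.

\begin{proposition}\label{prop:units}
The restriction of $\pi$ to $\Lambda$ is surjective.
\end{proposition}

\begin{proposition}\label{prop:extension}
Let $M$ be an $\Omega$-module such that $\varepsilon_\mu M=0$ for all $\mu\rhd\lambda$. For each $m\in\varepsilon_\lambda M$, there is a unique homomorphism of $\Omega$-modules $\varphi_m:V_\lambda\rightarrow M$ with $\varphi_m(b_\lambda)=m$.
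\end{proposition}

\subsection{A Filtration}

Number the partitions of $n$ as $\lambda^1,\ldots,\lambda^p$ in any way such that $\lambda^i\rhd\lambda^j$ implies $i<j$. For an $\Omega$-module $M$, set $M_0=0$ and
$$M_i=\sum_{j\leq i}\Omega\,\varepsilon_{\lambda^j}M.$$
Since $\lambda^p=(1^n)$ and $\varepsilon_{(1^n)}=1$, we have $M_p=M$.

\begin{lemma}\label{lemma:filtration}
For each $i$ there is an isomorphism of $\Omega$-modules
$$M_i/M_{i-1}\cong V_{\lambda^i}\otimes_\Z A_i,\qquad\text{where } A_i=\varepsilon_{\lambda^i}(M/M_{i-1}),$$
and $\Omega$ acts on the first tensor factor. If $M$ is a $k\Omega$-module, the isomorphism is $k$-linear.
\end{lemma}

\begin{proof}
Write $\lambda=\lambda^i$. The module $M/M_{i-1}$ is killed by $\varepsilon_\mu$ for all $\mu\rhd\lambda$, so Proposition \ref{prop:extension} applies to it. By uniqueness, $\varphi_a$ depends additively on $a\in A_i$, and $k$-linearly when $M$ is a $k\Omega$-module. Hence $b\otimes a\mapsto\varphi_a(b)$ is a homomorphism $V_\lambda\otimes A_i\rightarrow M/M_{i-1}$. Its image is $\Omega A_i=M_i/M_{i-1}$.

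Suppose that $\sum_Tb_T\otimes a_T$ lies in the kernel, and fix $T$. By Proposition \ref{prop:units}, some element of $\Omega$ sends $b_T$ to $b_\lambda$ and kills the other basis vectors of $V_\lambda$. Applying it shows that $b_\lambda\otimes a_T$ is in the kernel. Thus $a_T=\varphi_{a_T}(b_\lambda)=0$.
\end{proof}

\subsection{The Idempotents}

\begin{proof}[Proof of Theorem \ref{theorem:decomposition}]
Let $\mathfrak{r}$ be the kernel of $\pi$. It kills every quotient in Lemma \ref{lemma:filtration}. Taking $M=\Omega$, we find that $\mathfrak{r}^p=0$.

For a standard tableau $T$, let $f_T\in B$ be the projection onto $b_T$. Then $\pi(E_I)$ is the sum of the $f_T$ over the tableaux with descent set $I$. By Proposition \ref{prop:units}, the map $E_I\Omega E_I\rightarrow\pi(E_I)B\pi(E_I)$ is surjective, and its kernel is nilpotent. These $f_T$ therefore lift to orthogonal idempotents $F_T\in E_I\Omega E_I$ whose sum is $E_I$.

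Let $F_\lambda$ be the sum of the $F_T$ over all tableaux of type $\lambda$. The $F_\lambda$ are orthogonal idempotents which sum to $1$ and commute with every $E_I$. Moreover, $F_\lambda$ acts as the identity on $V_\lambda$ and as zero on every other $V_\nu$. Being idempotent, it kills any module which has a finite filtration with quotients $V_\nu\otimes A$, $\nu\neq\lambda$.

Fix $\lambda$, and choose the numbering so that the partitions $\mu\unrhd\lambda$ are $\lambda^1,\ldots,\lambda^i$. Then $\lambda^i=\lambda$. Let $M=\Omega F_\lambda$. The idempotent $F_\lambda$ kills $M/M_i$, so the generator $F_\lambda$ of $M$ lies in $M_i$ and $M=M_i$. It follows that $F_\mu\Omega F_\lambda=F_\mu M$ vanishes unless $\mu\unrhd\lambda$.

Furthermore, $\mathfrak{r}M\subset M_{i-1}$ and $F_\lambda M_{i-1}=0$, so that $F_\lambda\mathfrak{r}F_\lambda=0$. Thus $\pi$ maps $F_\lambda\Omega F_\lambda$ isomorphically onto $\End_\Z(V_\lambda)$, which proves (2).

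It remains to show that $F_\mu\Omega F_\lambda\neq0$ when $\mu\unrhd\lambda$. Choose $f\in\Lambda$ with $\pi(f)=\pi(F_\lambda)$. The cell of $w_\lambda$ spans a $\Lambda$-submodule of $Y_\lambda$ isomorphic to $V_\lambda$, so $fC_{w_\lambda}=C_{w_\lambda}$. On $Y_\lambda/\Omega F_\lambda Y_\lambda$, the element $f$ acts as $f-F_\lambda\in\mathfrak{r}$, hence nilpotently. The generator $C_{w_\lambda}$ therefore vanishes in this quotient, and $Y_\lambda=\Omega F_\lambda Y_\lambda$. By Lemma \ref{lemma:kostka}, $V_\mu$ is a subquotient of $Y_\lambda$. Hence $F_\mu\Omega F_\lambda Y_\lambda=F_\mu Y_\lambda\neq0$.
\end{proof}

Extending scalars gives Hahn's conjecture over any commutative ring. It also gives Gyoja's conjecture, in every characteristic.

\begin{corollary}\label{corollary:gyoja}
The ring $\Omega$ is finitely generated as an abelian group. For any field $k$, the simple $k\Omega$-modules are the $k\otimes V_\lambda$, and the quotient of $k\Omega$ by its radical has dimension $n!$.
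\end{corollary}

\begin{proof}
The ring $\Omega$ is generated by the subrings $F_\lambda\Omega F_\lambda$, which have finite rank, and by the finitely many elements $F_\mu gF_\lambda$ with $\mu\rhd\lambda$ and $g\in\{e_s,x_s\}$. A nonzero product of these generators has fewer than $p$ factors of the second kind. This proves the first assertion.

The map $k\Omega\rightarrow k\otimes B$ is surjective with nilpotent kernel, and $k\otimes B$ is a product of matrix algebras of total dimension $\sum d_\lambda^2=n!$. This proves the rest.
\end{proof}

\section{Cells of $W$-graphs}

\subsection{Arbitrary Weights}

We first translate Corollary \ref{corollary:gyoja} into the language of matrices.

\begin{corollary}\label{corollary:unique}
Let $X$ be an $S_n$-graph over a field $k$. There is a change of basis with entries in $k$, mixing only vertices with equal $\tau$-invariants, after which the $T_s$ are block triangular with the matrices of Kazhdan--Lusztig left cells on the diagonal. If the representation of $H$ afforded by $X$ is irreducible over $k(v)$, there is only one block.
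\end{corollary}

\begin{proof}
Choose a composition series of the $k\Omega$-module $kX$. Each factor is some $k\otimes V_\lambda$, and its basis vector $b_T$ can be lifted to $E_I\,kX$, where $I$ is the descent set of $T$. These lifts form the required basis. A proper nonzero $k\Omega$-submodule gives a proper nonzero $H$-submodule, which proves the last statement.
\end{proof}

Let $\rho$ be an irreducible matrix representation of $H$ afforded by a $W$-graph over a subfield of $\mathbb{C}$, and let $a$ be the $a$-invariant of its character. Then $\rho$ is called balanced if the entries of $v^a\rho(T_w)$ have no pole at $v=0$, for all $w\in W$.

\begin{corollary}
Every irreducible $W$-graph representation of the Hecke algebra of $S_n$ is balanced.
\end{corollary}

\begin{proof}
The condition is unaffected by conjugation by a constant matrix, so by Corollary \ref{corollary:unique} we may assume that $\rho$ comes from a left cell. Lusztig's $a$-function takes the value $a$ on this cell \cite[Chapters 14, 15, 20]{lusztig}. By the definition of that function, the entries of $v^a\rho(C_w)$ lie in $\Z[v]$. Finally, each $T_w$ is a $\Z[v]$-linear combination of the $C_z$.
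\end{proof}

\subsection{Monomial Graphs}

When the Knuth operators respect the vertices, the change of basis can be taken to be diagonal.

\begin{proof}[Proof of Theorem \ref{theorem:monomial}]
A cell of a monomial graph is monomial, so we may assume that $X$ is strongly connected. Choose $\lambda$ maximal in the dominance order with $\varepsilon_\lambda kX\neq0$. Since $\varepsilon_\lambda$ acts diagonally, it fixes some vertex $y$. Proposition \ref{prop:extension} provides a homomorphism $\varphi:k\otimes V_\lambda\rightarrow kX$ with $\varphi(b_\lambda)=y$. It is injective because $k\otimes V_\lambda$ is simple.

Each $b_T$ is obtained from $b_\lambda$ by a product of Knuth operators. Hence $\varphi(b_T)$ is obtained from $y$ by the same product, and is a nonzero multiple of a vertex. The image of $\varphi$ is thus a submodule spanned by vertices. No edge leaves this set of vertices, so it is all of $X$.
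\end{proof}

\begin{corollary}\label{corollary:admissible}
Let $X$ be a strongly connected $S_n$-graph with integer weights. If the weights are non-negative, then $X$ is a Kazhdan--Lusztig left cell. If $X$ is edge-symmetric, then it is a Kazhdan--Lusztig left cell up to changing the signs of its vertices.
\end{corollary}

\begin{proof}
By Lemma \ref{lemma:knuth}(1), $\kappa_{st}$ and $\kappa_{ts}$ are mutually inverse maps between $e_t(1-e_s)\Z X$ and $e_s(1-e_t)\Z X$. Both of these groups have bases consisting of vertices.

In the first case, the two matrices have non-negative integer entries, so they are permutation matrices. In the second, they are transposes of each other, so they are orthogonal integer matrices, that is, signed permutation matrices. In either case $X$ is monomial over $\mathbb{Q}$. The scalars in the proof of Theorem \ref{theorem:monomial} are products of nonzero entries of these matrices, and so are $1$ in the first case and $\pm1$ in the second.
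\end{proof}

The same argument shows that a strongly connected $S_n$-graph with non-negative real weights is a left cell up to a positive rescaling of its vertices. Some hypothesis on the weights is necessary, as the next example shows.

\begin{example}
Let $n=3$ and $S=\{s,t\}$. Take two vertices with $\tau$-invariant $\{t\}$ and two with $\tau$-invariant $\{s\}$, and let $x_s$ and $x_t$ map each pair to the other by the mutually inverse matrices
$$\begin{pmatrix}1&1\\1&2\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}2&-1\\-1&1\end{pmatrix}.$$
Both sides of \eqref{eq:braid} act as zero, so this is a $W$-graph. It is strongly connected and has four vertices, so it is not a left cell of $S_3$. Its module is $V_{(2,1)}\oplus V_{(2,1)}$, in agreement with Corollary \ref{corollary:unique}.
\end{example}

\section{Technical Lemmas}
\label{section:technical}

We now prove the two propositions of Section 5. Both proofs use the Knuth operators to move a vertex of a cell of type $\mu$ to the extremal vertex $b_\mu$. They depend only on Sections 2 through 4.

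\begin{prop:units}
The restriction of $\pi$ to $\Lambda$ is surjective.
\end{prop:units}

\begin{proof}
Let $T$ and $U$ be standard tableaux of type $\lambda$. By Theorem \ref{theorem:knuth} and Lemma \ref{lemma:knuth}(2), there are products $u$ and $u'$ of Knuth operators with $ub_\lambda=b_T$ and $u'b_U=b_\lambda$. Consider
$$g=u\,\varepsilon_\lambda\,u'\in\Lambda.$$
Each Knuth operator sends basis vectors to basis vectors or to zero, and is injective on the basis vectors it does not kill. The same is then true of $u'$. So for $U'\neq U$ of type $\lambda$, the vector $u'b_{U'}$ is either zero or a basis vector other than $b_\lambda$, and it is killed by $\varepsilon_\lambda$ by Lemma \ref{lemma:kostka}(1). Thus $g$ acts on $V_\lambda$ as the matrix unit which sends $b_U$ to $b_T$.

By the same lemma, $g$ kills $V_\mu$ unless $\mu\unrhd\lambda$. By descending induction on the dominance order, we may assume that $\pi(\Lambda)$ contains the factors $\End_\Z(V_\mu)$ of $B$ for all $\mu\rhd\lambda$. Subtracting the components of $\pi(g)$ in these factors shows that $\pi(\Lambda)$ contains every matrix unit of $\End_\Z(V_\lambda)$.
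\end{proof}

\begin{prop:extension}
Let $M$ be an $\Omega$-module such that $\varepsilon_\mu M=0$ for all $\mu\rhd\lambda$. For each $m\in\varepsilon_\lambda M$, there is a unique homomorphism of $\Omega$-modules $\varphi_m:V_\lambda\rightarrow M$ with $\varphi_m(b_\lambda)=m$.
\end{prop:extension}

\begin{proof}
Uniqueness holds because $b_\lambda$ generates $V_\lambda$. For existence, we may assume that $m\neq0$.

For $s\in I_\lambda$ we have $e_sm=m$ and $x_sm=x_se_sm=0$, so that $T_sm=-v^{-1}m$. Since $Y_\lambda[v^{\pm1}]$ is induced from this character, there is a homomorphism of $H$-modules
$$\Phi:Y_\lambda[v^{\pm1}]\longrightarrow M[v^{\pm1}]\qquad\text{with}\qquad\Phi(C_{w_\lambda})=m.$$
The first equality of \eqref{eq:recursion} and induction on length show that every $\Phi(C_w)$ is a polynomial in $\delta$ with coefficients in $M$. As $Y_\lambda$ has finite rank, we can write
$$\Phi=N_0+\delta N_1+\cdots+\delta^rN_r,$$
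with additive maps $N_j:Y_\lambda\rightarrow M$ and $N_r\neq0$.

By Lemma \ref{lemma:stable}, $N_r$ is a homomorphism of $\Lambda$-modules. The span of a left cell is generated over $\Lambda$ by any one of its vertices. Therefore, if $N_r$ kills one vertex of a left cell, it kills the entire cell. By Lemma \ref{lemma:kostka}(2), there are two kinds of cells to consider.

\vspace{.1in}
{\it Case 1.}\hspace{.05in} The cell has type $\mu\rhd\lambda$. It contains a vertex $C_w$ with $P(w)=P(w_\mu)$, and this vertex is fixed by $\varepsilon_\mu$. Hence
$$N_r(C_w)=\varepsilon_\mu N_r(C_w)\in\varepsilon_\mu M=0,$$
and $N_r$ kills the cell.

\vspace{.1in}
{\it Case 2.}\hspace{.05in} The cell contains $w_\lambda$. Since $\Phi(C_{w_\lambda})=m$ is constant, $N_r(C_{w_\lambda})=0$ if $r>0$. So $N_r$ kills this cell as well, unless $r=0$.

\vspace{.1in}
Because $N_r\neq0$, we conclude that $r=0$. By Lemma \ref{lemma:stable}, $N_0$ is then a homomorphism of $\Omega$-modules $Y_\lambda\rightarrow M$, and it sends $C_{w_\lambda}$ to $m$. By Case 1 it kills every cell of type $\mu\rhd\lambda$, so it factors through the quotient $V_\lambda$.
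\end{proof}

\begin{remark}
Lemma \ref{lemma:stable} does not use the braid relations, and so it holds for every Coxeter group. Type $A$ enters through Theorem \ref{theorem:knuth} and Lemma \ref{lemma:kostka}. In the hyperoctahedral groups, the operators attached to the double bond are multi-valued \cite{garfinkle,pietraho}. A $\Lambda$-submodule containing one vertex is then only known to contain certain sums of its neighbors, and the argument above does not carry over.
\end{remark}

\end{document}
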